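\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Rl}{\mathbb R}
\newcommand{\Ir}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Gravitational instantons with cubic volume growth.]{A short proof that gravitational instantons with cubic volume growth are ALF.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of V. Minerbe, gravitational instantons with uniformly cubic volume growth are ALF. We give a short proof, in which the circle fibration is defined by a formula instead of being glued from local pieces: its differential is the integral of the three K\"ahler forms along the shortest geodesic loops.
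\end{abstract}

\maketitle

\section*{Introduction.}

This paper deals with the ends of gravitational instantons, the complete hyperk\"ahler four-manifolds $(M,g)$ with decaying curvature. Hyperk\"ahler means that the holonomy lies in $SU(2)$. The metric is then Ricci flat, and there are parallel orthogonal complex structures $J_1$, $J_2$, $J_3=J_1J_2$, with closed K\"ahler forms $\omega_i=g(J_i\cdot,\cdot)$.

When the volume growth is Euclidean, the end is asymptotic to a quotient of $\Rl^4$, by the work of S. Bando, A. Kasue and H. Nakajima \cite{BKN}. The next case was settled by V. Minerbe \cite{M1}, and it is his theorem that we reprove. We write $r$ for the distance to a base point $o$ and set $d\mu=\frac{r^4}{\vol B(o,r)}\,dvol$.

\begin{thm*}
Let $(M^4,g)$ be a connected complete hyperk\"ahler manifold with $\int_M\abs{\Rm}^2d\mu<\infty$. Suppose that, for some $0<A\leq B$ and $3\leq\nu<4$,
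\begin{equation}\label{vol}
\forall\,x\in M,\ \forall\,t\geq1,\quad At^\nu\leq\vol B(x,t)\leq Bt^\nu .
\end{equation}
Then $\nu=3$, and there are a compact set $K\subset M$, a closed ball $D\subset\Rl^3$ centered at $0$, a group $G\subset\{\pm\id\}$ and a smooth circle fibration $\pi:M\setminus K\to(\Rl^3\setminus D)/G$ such that
$$
g=\pi^*\tilde g+\eta^2+\OO(r^{-2}).
$$
Here $\eta^2$ is the squared length of the orthogonal projection on the fibers, $\abs\pi$ is comparable to $r$ at infinity, and $\tilde g$ is a $G$-invariant metric on $\Rl^3$ with
$$
\tilde g=g_{\Rl^3}+\OO(\abs z^{-1}),\qquad\partial\tilde g=\OO(\abs z^{-2}).
$$
\end{thm*}

This contains the main theorem of \cite{M1}, where $G$ is a finite subgroup of $O(3)$ and $\tilde g=g_{\Rl^3}+\OO(r^{-\tau})$ for all $\tau<1$. As in that statement, $\OO$ denotes a pointwise bound. Much finer asymptotics are known by now \cite{CC2}; our contribution is the proof.

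Minerbe analyses the pseudo-group of geodesic loops at scale $r$, builds local Gromov-Hausdorff approximations, smooths them into local fibrations and glues these by the method of J. Cheeger, K. Fukaya and M. Gromov \cite{CFG}. He then averages the metric and applies \cite{BKN} to the base. More general structure theorems were obtained later. G. Chen and X. Chen \cite{CC1} removed the volume assumption when $\abs\Rm=\OO(r^{-2-\epsilon})$, by studying short loops together with the asymptotic cone. X. Chen and Y. Li \cite{CL} extended the gluing construction to torus fibers. S. Sun and R. Zhang \cite{SZ} treated all hyperk\"ahler four-manifolds with curvature in $L^2$, and M. Li and R. Zhang \cite{LZ} have just classified the asymptotic cones of Ricci flat four-manifolds with quadratic curvature decay. The last three papers rely on \cite{CFG}.

Our proof needs no collapsing theory, pseudo-group, smoothing, gluing or asymptotic cone, and it does not use the coordinates of \cite{BKN}. A compactness argument at scale one shows that each far away point carries a unique shortest geodesic loop. Integrating $\omega_1,\omega_2,\omega_3$ along these loops gives three $1$-forms which are \emph{exactly} closed. Their common kernel is tangent to a circle fibration, and their primitives are Euclidean coordinates on its base. Since the K\"ahler forms are essential here, we do not recover the variant of the theorem without special holonomy which is also given in \cite{M1}.

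Several ideas are borrowed. The use of shortest loops, the remark on fixed points in Proposition \ref{limit} and the integration of the holonomy from infinity in Lemma \ref{estimates} come from \cite{M1}. Integrating a symplectic form over a family of loops is the classical definition of action variables \cite{Du}. Flat ends were classified by J.-H. Eschenburg and V. Schroeder \cite{ES}; we give a direct argument for the case we meet. The cubic decay of the curvature is a result of \cite{M2}, and the use of a refined Kato inequality for such purposes goes back to \cite{BKN}; we reprove the decay with the maximum principle.

Section 1 explains the formula on an example. Section 2 finds the loops and shows that $\nu=3$. Section 3 builds the fibration and estimates the metric. The two bounds on the curvature that we need are proved in the appendix.

\section{An example.}

A Gibbons-Hawking metric \cite{GH} lives on a principal $\Rl/\Ir$-bundle over an open set of $\Rl^3$. It is determined by a positive harmonic function $V$ and a connection form $\theta$ with $d\theta=-*dV$:
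$$
g=Vg_{\Rl^3}+V^{-1}\theta^2,\qquad\omega_i=\theta\wedge dz_i+V*dz_i .
$$
The integral of $\omega_i$ along the fibers is $dz_i$, and the fibers have length $\ell=V^{-1/2}$, so that
$$
g=\ell^{-2}\left(dz_1^2+dz_2^2+dz_3^2\right)+\eta^2 .
$$
The integral still makes sense, and is still closed, if the fibers are replaced by any smooth family of loops, one at each point. We will see that the shortest geodesic loops give back the last formula, up to $\OO(r^{-2})$.

\section{Short loops and volume growth.}

From now on $(M,g)$ is as in the theorem. The letter $C$ stands for positive constants depending only on $(M,g,o)$, and $D_t$ is the open ball of radius $t$ about $0$ in $\Rl^3$. Until paragraph \ref{metric}, all we need to know about the curvature is that it tends to zero at infinity (Lemma \ref{small}).

\subsection{Limits at infinity.}

We use the standard compactness theorem \cite{CGT,An}: a sequence of complete pointed Ricci flat $4$-manifolds, with a uniform bound on the curvature and a uniform positive lower bound on the volume of unit balls, has a subsequence converging smoothly to a complete pointed manifold. This means that each compact part of the limit eventually embeds in the terms of the sequence, respecting base points, in such a way that the induced metrics converge in $C^\infty$. Parallel complex structures subconverge too.

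\begin{prop}[Limits are cylinders]\label{limit}
We have $\nu=3$. Every sequence $x_k\to\infty$ has a subsequence along which $(M,g,J_i,x_k)$ converges smoothly to a flat cylinder $\Rl^3\times\Rl/a\Ir$, with $A\leq a\vol D_1\leq B$.
\end{prop}

\begin{proof}
The compactness theorem provides a limit, which is complete, flat and hyperk\"ahler, and satisfies \eqref{vol}. It is the quotient of $\Rl^4$ by a discrete group acting freely by maps $w\mapsto Hw+b$, with $H\in SU(2)$. If $H\neq\id$, then $H-\id$ is invertible and such a map has a fixed point. So the group consists of translations. If its rank is $m$, volumes grow like $t^{4-m}$. Since $3\leq\nu<4$, we get $m=1$ and $\nu=3$. Large balls in the cylinder have volume asymptotic to $at^3\vol D_1$, whence the bounds on $a$.
\end{proof}

On the cylinder we take Euclidean coordinates $(y,t)$, centered at the base point, with $J_i\partial_t=\partial_{y_i}$, that is $\omega_i(\partial_t,\cdot)=dy_i$. To show that a property holds at all points far from $o$, it suffices to check it at $x_k$ for large $k$, along every such convergent sequence.

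\subsection{The shortest loops.}

All loops are parameterized by $[0,1]$.

\begin{lem}\label{loops}
If $R_0$ is large, each point of $E=\{r>R_0\}$ carries exactly two nonconstant geodesic loops of minimal length, each the reverse of the other. Their initial velocities form a smooth double cover $p:\hat E\to E$. Along a sequence as in Proposition \ref{limit}, the two sheets converge to $\pm a\partial_t$, smoothly on compact sets.
\end{lem}

\begin{proof}
On the cylinder, the solutions of $\exp_xv=x$ with $\abs v\leq3a/2$ are $0$ and $\pm a\partial_t$, and $\exp_x$ is a local diffeomorphism. The exponential maps converge smoothly on compact sets. By the implicit function theorem, for large $k$ and for $x$ in a given compact set, the same equation for $g$ has again exactly three solutions. They are smooth in $x$ and converge smoothly to the former ones. One of them is $0$. Reversal preserves length and fixes no nonconstant geodesic, so it exchanges the other two.
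\end{proof}

We lift $g$, $J_i$ and $r$ to $\hat E$, which may be disconnected. A point $x$ of $\hat E$ represents a loop $s\mapsto\sigma_s(x)$ in $M$. Its initial velocity $v$, its length $\ell=\abs v$ and its holonomy $H$ are smooth fields on $\hat E$. The maps $\sigma_s:\hat E\to M$ and the involution $\iota$ of the double cover satisfy
$$
\sigma_0=\sigma_1=p,\qquad\sigma_s\circ\iota=\sigma_{1-s}.
$$
On the cylinder the $\sigma_s$ are translations. So, increasing $R_0$ if necessary,
\begin{equation}\label{soft}
C^{-1}\leq\ell\leq C,\qquad\abs{d\sigma_s}\leq C,\qquad H\to\id\ \text{ as }r\to\infty .
\end{equation}

\section{The fibration at infinity.}

\subsection{Three closed forms.}

Given a differential form $\beta$ on $M$, define a form $I\beta$ on $\hat E$, of one degree less, by
$$
I\beta(w,\dots)=\int_0^1\beta\left(\partial_s\sigma_s,d\sigma_s(w),\dots\right)ds .
$$
Cartan's homotopy formula reads $dI\beta+Id\beta=\sigma_1^*\beta-\sigma_0^*\beta=0$. Hence the $\Rl^3$-valued $1$-form
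$$
\alpha=(I\omega_1,I\omega_2,I\omega_3)
$$
satisfies $d\alpha=0$. Reversing the loops shows that $\iota^*\alpha=-\alpha$.

\begin{lem}[Local structure]\label{local}
Every $x\in\hat E$ with $r(x)$ large has a neighborhood diffeomorphic to the product of a ball of $\Rl^3$ with $\Sph^1$, in which $\alpha=dz$, where $z$ is the coordinate on the ball. The circle through $x$ has length between $C^{-1}$ and $C$, and $C^{-1}\abs w\leq\abs{\alpha(w)}\leq C\abs w$ for the vectors $w$ at $x$ which are orthogonal to it.
\end{lem}

\begin{proof}
Consider a convergent sequence $x_k\to\infty$ in $\hat E$. Changing the sign of $(y,t)$ if needed, we have $v\to a\partial_t$, and therefore $\alpha\to a\,dy$. Since $D_3\times\Sph^1$ has no second cohomology, we can write $\omega_i=d\beta_i$ there. For large $k$, the loops based in $D_2\times\Sph^1$ stay in $D_3\times\Sph^1$, so $\alpha_i=-d(I\beta_i)$ on $D_2\times\Sph^1$. Thus $\alpha=dz$ on this set, with $z(x_k)=0$, and $z\to ay$ in $C^1$. For large $k$ and every $t$, the map $y\mapsto z(y,t)$ is then a diffeomorphism from $D_2$ onto an open set containing $D_a$. So $(z,t)$ identifies a neighborhood of $x_k$ with $D_a\times\Sph^1$. The estimates hold because $\alpha\to a\,dy$ and the circle $z=0$ tends to the circle $y=0$ in $C^1$.
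\end{proof}

\subsection{The space of leaves.}

Fix a large $R$. By Lemma \ref{local}, the leaves of $\ker\alpha$ which meet $\{r>R\}$ are circles of bounded length, and their union is open. Let $P$ be a component of this union on which $r$ is unbounded, for instance one containing the tail of a lifted ray of $M$. Let $q:P\to X$ be the quotient by the leaves.

Each leaf has a basis of saturated product neighborhoods, so $X$ is a connected Hausdorff $3$-manifold and $q$ is a circle fibration. The form $\alpha$ descends to a closed coframe on $X$, still called $\alpha$, and we give $X$ the flat metric $\abs\alpha^2$. By Lemma \ref{local}, $q$ is $C$-Lipschitz, horizontal lifts of paths are at most $C$ times longer, and $\vol q^{-1}(U)\leq C\vol U$ for open $U\subset X$.

Define $\rho:X\to(R,\infty)$ as the maximum of $r$ on the leaf. It differs from $r$ by a bounded amount. We record two properties.
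\begin{itemize}
\item[(i)] The function $\rho$ is Lipschitz and unbounded, and $\rho^{-1}([b,c])$ is compact whenever $R<b\leq c$.
\item[(ii)] If a closed ball of radius $t\geq C$ in $X$ is compact, its volume is at least $t^3/C$.
\end{itemize}
The Lipschitz bound is obtained by lifting paths. The set $\rho^{-1}([b,c])$ is closed and lies in the image of the compact set $P\cap\{b\leq r\leq c\}$. In (ii), the preimage of the ball in $P$ is compact, so it contains all geodesics of length $t/C$ issued from a point above the center. Its projection to $M$ therefore contains a ball of radius $t/C$, and \eqref{vol} applies.

\subsection{The end of the base.}

\begin{prop}[Euclidean coordinates]\label{flat}
For some $R_1$, there is an injective smooth map $F:\{z\in\Rl^3:\abs z>R_1\}\to X$ such that $F^*\alpha=dz$ and $\rho(F(z))\to\infty$ as $\abs z\to\infty$.
\end{prop}

\begin{proof}
We use $\alpha$ to identify each tangent space of $X$ with $\Rl^3$. The flows of constant vector fields preserve $\alpha$, and their trajectories are the geodesics. Call a map $F$ from an open set of $\Rl^3$ to $X$ \emph{flat} if $F^*\alpha=dz$. Exponential maps are flat. Flat maps are translations in the coordinates given by local primitives of $\alpha$, so two of them which agree at one point of a connected open set agree on all of it.

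Fix a value $b$ of $\rho$ and set $\Sigma=\{\rho=b\}$, $X_b=\{\rho>b\}$. By (i), a geodesic can be continued as long as $\rho\geq b$ along it. Also by (i), there is $\epsilon>0$ such that $\exp_x$ is defined on $D_\epsilon$ whenever $\rho(x)\geq b$, and the $\epsilon$-neighborhood of $\Sigma$ has finite volume.

\smallskip
\emph{Step 1: there is an injective flat map from a half-space into $X_b$.}
By (i), shortest segments from $\Sigma$ to points where $\rho\to\infty$ exist and subconverge to a geodesic $\gamma$ with $d(\gamma(t),\Sigma)=t$ for all $t\geq0$. Let $e\in\Rl^3$ be its velocity. The flat map $z\mapsto\exp_{\gamma(t)}(z-te)$ sends the Euclidean ball $B(te,t)$ onto $B(\gamma(t),t)\subset X_b$. These maps extend one another as $t$ grows, so they define a flat map $F$ on the half-space $\{\langle z,e\rangle>0\}$.

Suppose $F(z)=F(z+u)$ with $u\neq0$. Then $F$ and $F(\cdot+u)$ agree wherever both are defined. So each point of $B(te,t)$ has the same image as a point within distance $\abs u$ of the boundary sphere. This gives $\vol B(\gamma(t),t)=\OO(t^2)$, which contradicts (ii).

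\smallskip
\emph{Step 2: an injective flat map $F$ from a half-space $\{\langle z,e\rangle>c\}$ into $X_b$ extends, with the same properties, to the complement of a closed solid cylinder with axis $\Rl e$.}
Prolong $F$ along each line parallel to $e$, by following the flow of $e$ backwards for as long as it exists. We get a flat map on an open set $\Omega$. It is injective, because $F(z)=F(z')$ implies $F(z+te)=F(z'+te)$ for all $t\geq0$, and these points eventually lie in the half-space.

Call a line parallel to $e$ \emph{bad} unless it lies in $\Omega$ and is mapped into $X_b$. Coming from infinity in the half-space along a bad line, we meet a first point $z$ with $F(z)\in\Sigma$. For $\abs u<\epsilon$, the curve $t\mapsto\exp_{F(z+te)}u$ is defined for all $t\geq0$. It is a trajectory of $e$, equal to $F(z+u+te)$ for large $t$. Hence $B(z,\epsilon)\subset\Omega$, and $F$ maps this ball into the $\epsilon$-neighborhood of $\Sigma$. As $F$ is injective and preserves volume, there cannot be infinitely many bad lines at mutual distances at least $2\epsilon$. So the bad lines lie in a cylinder.

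\smallskip
\emph{Step 3: conclusion.}
Steps 1 and 2 give $F$ outside a cylinder $Z$ with axis $\Rl e$. Choose a unit vector $e'\perp e$ and a half-space $\{\langle z,e'\rangle>c\}$ disjoint from $Z$. Step 2, applied to the restriction of $F$ to this half-space, gives $F'$ outside a cylinder $Z'$ with axis $\Rl e'$. The set $\Rl^3\setminus(Z\cup Z')$ is connected, so $F=F'$ on it. Together they define a flat map, still called $F$, outside the bounded set $Z\cap Z'$, hence on some $\{\abs z>R_1\}$.

Suppose $F(z)=F(z')$. Choose a direction $u$ not parallel to $e$ such that the half-lines $z+\Rl_+u$ and $z'+\Rl_+u$ stay in $\{\abs z>R_1\}$; any direction close enough to one orthogonal to both $z$ and $z'$ has the latter property. Then $F(z+tu)=F(z'+tu)$ for all $t\geq0$. Both points eventually leave $Z$, so $z=z'$.

Finally, if $\rho\circ F$ were bounded on a divergent sequence, $F$ would map infinitely many disjoint unit balls into one compact set $\rho^{-1}([b,c])$. This is again impossible for reasons of volume.
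\end{proof}

\subsection{The global fibration.}

\begin{prop}[Global fibration]\label{global}
There are a compact set $K\subset M$, an open set $W\subset\hat E$ and a circle fibration $f:W\to\{\abs z>R_2\}$ with $df=\alpha$, such that one of the following holds:
\begin{itemize}
\item $p:W\to M\setminus K$ is a diffeomorphism (we then set $G=\{\id\}$);
\item $p:W\to M\setminus K$ is a double cover and $f\circ\iota=-f$ (we then set $G=\{\pm\id\}$).
\end{itemize}
Moreover $C^{-1}r\leq\abs f\leq Cr$.
\end{prop}

\begin{proof}
Increase $R_1$, so that $F$ is defined near $\{\abs z\geq R_1\}$. Set $f=F^{-1}\circ q$ and $Q=\{\abs f>R_1\}$. This is an open subset of $\hat E$, on which $r\to\infty$ if and only if $\abs f\to\infty$. So its boundary is the compact set $\{\abs f=R_1\}$.

The manifold $M$ has only one end. Otherwise the splitting theorem \cite{CG} would make it the product of a line and a compact manifold, against \eqref{vol}. So there is a connected open set $E'\subset E$, with compact complement in $M$, which avoids $p(\partial Q)$. The set $Q'=Q\cap p^{-1}(E')$ is nonempty, open and closed in $p^{-1}(E')$, hence it covers $E'$ once or twice. In the second case, $f+f\circ\iota$ descends to $E'$ and has zero differential. It is thus constant, and we make it vanish by adding a constant to $f$.

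Take $R_2$ so large that $\{\abs f\geq R_2\}\subset Q'$, and set $W=\{\abs f>R_2\}$, $K=M\setminus p(W)$. The function $\abs f$ descends to $M\setminus K$. Extended by $R_2$ on $K$, it is Lipschitz, so $\abs f\leq Cr$. Lifting radial segments of $\Rl^3$ horizontally gives $r\leq C\abs f$.
\end{proof}

\subsection{The metric.}\label{metric}

We now use the decay $\abs\Rm=\OO(r^{-3})$ of Proposition \ref{cubic}.

\begin{lem}\label{estimates}
On $W$, we have $\nabla H=\OO(r^{-3})$, and the tensors $H-\id$, $\nabla v$ and $\alpha_i-\omega_i(v,\cdot)$ are $\OO(r^{-2})$.
\end{lem}

\begin{proof}
Let $w$ be a unit vector at $x$. Then $Y(s)=d\sigma_s(w)$ is a Jacobi field along the loop at $x$, bounded by \eqref{soft}. The usual formula for the variation of parallel transport gives
$$
\abs{\nabla_wH}\leq C\int_0^1\abs{\Rm(\partial_s\sigma_s,Y)}ds\leq Cr^{-3}.
$$
Integrate this along the horizontal lift, starting at $x$, of the half-line $[1,\infty)\cdot f(x)$. Since $H\to\id$ at infinity,
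$$
\abs{H-\id}(x)\leq C\int_{\abs{f(x)}}^\infty t^{-3}dt\leq Cr(x)^{-2}.
$$
Now read $Y$ in a parallel frame along the loop. It satisfies $Y(0)=w$, $Y(1)=H^{-1}w$ and, by the Jacobi equation, $Y''=\OO(r^{-3})$. Hence $Y'=\OO(r^{-2})$ and $Y=w+\OO(r^{-2})$ on $[0,1]$. In this frame $\omega_i$ and $\partial_s\sigma_s$ are constant, so
$$
\alpha_i(w)=\int_0^1\omega_i(v,Y(s))\,ds=\omega_i(v,w)+\OO(r^{-2}).
$$
Finally $\nabla_wv=Y'(0)=\OO(r^{-2})$.
\end{proof}

\begin{proof}[End of the proof of the theorem]
The vectors $v$ and $Hv$ are the initial and final velocities of the loop, so the $1$-form
$$
\xi=\frac1{2\ell}\,g(v+Hv,\cdot)
$$
is odd under $\iota$. By Lemma \ref{estimates}, the tensors $\xi-\ell^{-1}g(v,\cdot)$, $\nabla\xi$ and $d\ell$ are $\OO(r^{-2})$. The frame $\ell^{-1}(v,J_1v,J_2v,J_3v)$ is orthonormal, so the same lemma gives
\begin{equation}\label{main}
g=\ell^{-2}\Big(\sum_i\omega_i(v,\cdot)^2+g(v,\cdot)^2\Big)=\ell^{-2}f^*g_{\Rl^3}+\xi^2+\OO(r^{-2}).
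\end{equation}
Let $T$ be a unit vector tangent to the fibers of $f$. From $\alpha(T)=0$ we get $g(J_iv,T)=\OO(r^{-2})$ for each $i$. Increasing $R_2$, we can thus orient the fibers by $\xi(T)>0$, and then $T=v/\ell+\OO(r^{-2})$. So $\eta=g(T,\cdot)$ satisfies $\eta=\xi+\OO(r^{-2})$.

It remains to replace $\ell$ by a function on the base. Set
$$
\lambda(z)=\int_{f^{-1}(z)}\xi,\qquad L(z)=\frac1{\lambda(z)}\int_{f^{-1}(z)}\ell\,\xi .
$$
These functions are smooth, $G$-invariant and pinched between positive constants. As $L$ is an average of $\ell$ over a fiber of bounded length, $L\circ f=\ell+\OO(r^{-2})$. By Stokes' formula, for any $1$-form $\beta$, the derivative of $\int_{f^{-1}(z)}\beta$ in $z_i$ is the integral of $d\beta(e_i,\cdot)$ over the fiber, where $e_i$ is the horizontal lift of $\partial_{z_i}$. Hence $d\lambda$ and $dL$ are $\OO(\abs z^{-2})$. Integrating along radial lines and great circles, we find $L=L_\infty+\OO(\abs z^{-1})$ for a constant $L_\infty>0$.

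Let $\pi$ be the fibration of $M\setminus K$ induced by $f/L_\infty$. On the complement of $D=\{\abs z\leq R_2/L_\infty\}$, set
$$
\tilde g=\left(\frac{L_\infty}{L(L_\infty z)}\right)^2g_{\Rl^3}.
$$
After slightly enlarging $D$ and $K$, a cutoff extends $\tilde g$ to a $G$-invariant metric on $\Rl^3$. It has the announced decay, and \eqref{main} becomes $g=\pi^*\tilde g+\eta^2+\OO(r^{-2})$.
\end{proof}

\begin{rem}
The model can also be made invariant under a circle action on $W$. The form $\beta=\xi/(\lambda\circ f)$ has integral $1$ on each fiber, and $d\beta=\OO(r^{-2})$. The vertical field $S$ with $\beta(S)=1$ generates a free action $\phi_t$ of $\Rl/\Ir$. We have $\mathcal L_S\beta=d\beta(S,\cdot)=\sum c_i\,df_i$ with $c_i=\OO(r^{-2})$. Since the $df_i$ are invariant, $\phi_t^*\beta=\beta+\OO(r^{-2})$. So the average $\theta=\int_0^1\phi_t^*\beta\,dt$ is a connection form, odd under $\iota$ when $G$ is nontrivial, and $\eta=(\lambda\circ f)\,\theta+\OO(r^{-2})$. Moreover $\lambda$, like $L$, has a positive limit at infinity, which is the limit of the length of the fibers.
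\end{rem}

\appendix

\section{Decay of the curvature.}

Here $\Delta=\operatorname{div}\operatorname{grad}$. The curvature of a Ricci flat metric satisfies $\nabla^*\nabla\Rm=\Rm*\Rm$, so $\Delta\abs\Rm\geq-C\abs\Rm^2$ weakly. On a hyperk\"ahler $4$-manifold, $\Rm$ reduces to one half of the Weyl tensor. It therefore obeys the refined Kato inequality $\abs{\nabla\Rm}^2\geq\frac53\big\vert d\abs\Rm\big\vert^2$ away from its zeros \cite[Section 3]{GL}. It follows that $u=\abs\Rm^{1/3}$ satisfies
\begin{equation}\label{kato}
\Delta u\geq-C_0u^4\qquad\text{wherever }u>0 .
\end{equation}

We also use two classical consequences of nonnegative Ricci curvature. The first is the mean value inequality: if $\varphi\geq0$ is Lipschitz and $\Delta\varphi\geq-ct^{-2}\varphi$ weakly on $B(y,t)$, then
\begin{equation}\label{mean}
\varphi(y)^2\leq\frac{C(c)}{\vol B(y,t)}\int_{B(y,t)}\varphi^2 .
\end{equation}
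This is the inequality of \cite{LS} for the subharmonic function $e^{s\sqrt c/t}\varphi$ on $M\times\Rl_s$. The second is the Gaussian estimate \cite{LY} for the heat kernel $h_t$ with pole $o$:
\begin{equation}\label{heat}
\frac{C^{-1}e^{-r^2/3t}}{\vol B(o,\sqrt t)}\leq h_t\leq\frac{Ce^{-r^2/5t}}{\vol B(o,\sqrt t)} .
\end{equation}

The next lemma is the usual $\epsilon$-regularity argument. It does not assume $\nu=3$.

\begin{lem}\label{small}
We have $\abs\Rm=o(r^{-2})$.
\end{lem}

\begin{proof}
Set $s=r(x)/2$. By \eqref{vol}, as $x\to\infty$,
$$
\delta(x):=\frac{s^4}{\vol B(x,s)}\int_{B(x,s)}\abs\Rm^2\leq C\int_{\{r\geq s\}}\abs\Rm^2d\mu\longrightarrow0 .
$$
Let $m$ be the maximum of $(s-d(x,\cdot))^2\abs\Rm$ on the closed ball of center $x$ and radius $s$, attained at $y$. We may assume $m>0$. Set $t=\frac12\min\big(s-d(x,y),\abs{\Rm_y}^{-1/2}\big)$. On $B(y,t)$ we have $\abs\Rm\leq4\abs{\Rm_y}\leq t^{-2}$, so \eqref{mean} applies to $\abs\Rm$. By the Bishop-Gromov inequality, $t^4/\vol B(y,t)\leq(2s)^4/\vol B(y,2s)\leq16s^4/\vol B(x,s)$. Hence
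$$
\min(m,1)^2=16\,t^4\abs{\Rm_y}^2\leq C\delta(x).
$$
So $m\to0$, and $s^2\abs{\Rm_x}\leq m$.
\end{proof}

\begin{prop}\label{cubic}
If $\nu=3$, then $\abs\Rm=\OO(r^{-3})$.
\end{prop}

\begin{proof}
For $b>0$, set $\psi_b=\int_1^\infty t^{(1-b)/2}h_t\,dt$. By \eqref{vol} and \eqref{heat}, $\psi_b$ is continuous and comparable to $(1+r)^{-b}$. Since $\Delta h_t=\partial_th_t$, an integration by parts in $t$ gives
$$
\Delta\psi_b=-h_1+\frac{b-1}2\,\psi_{b+2}.
$$
This holds in the sense of distributions, so all the $\psi_b$ are smooth by elliptic regularity.

We first show that $u=\OO(r^{-5/6})$. By Lemma \ref{small}, $u^3=o(r^{-2})$. So outside some compact set $K_0$, both $\psi_{5/6}$ and $\psi_{1/2}$ satisfy $\Delta\psi<-C_0u^3\psi$. Choose $N$ with $u\leq N\psi_{5/6}$ on $K_0$, and set $\psi=N\psi_{5/6}+\epsilon\psi_{1/2}$ for $\epsilon>0$. The ratio $u/\psi$ tends to $0$ at infinity. Suppose its maximum $\kappa$ exceeds $1$. It is then attained outside $K_0$, at a point where $u>0$ and where $u-\kappa\psi$ reaches its maximum $0$. But at this point \eqref{kato} gives
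$$
\Delta(u-\kappa\psi)>-C_0u^3(u-\kappa\psi)=0,
$$
which is impossible. So $u\leq\psi$, and letting $\epsilon\to0$ we get $u\leq N\psi_{5/6}$.

As a result, $C_0u^4<N'\psi_{10/3}$ on $M$ for some $N'$. The function $\chi=6N'(\psi_1-\psi_{4/3})$ is positive and $\Delta\chi=-N'\psi_{10/3}$. So $\Delta(u-\chi)>0$ wherever $u>0$, and $u-\chi$ has no positive maximum. Since it tends to $0$ at infinity, $u\leq\chi=\OO(r^{-1})$.
\end{proof}

\end{document}
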